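\documentclass[10pt,aps,fleqn,notitlepage,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\result}[2]{\medskip\noindent\textbf{Result #1.} \emph{#2}\medskip}
\begin{document}
\title{Exact resummation with a unitary and momentum conserving parton shower}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We show that a parton shower can conserve probability and four-momentum and still agree exactly with analytic resummation. For an additive observable in electron-positron annihilation, and for sufficiently small but finite coupling, we construct a positive, history-independent kernel with which the ordinary Sudakov algorithm reproduces the pure NLL distribution throughout the perturbative region. The same holds for direct-space predictions of any higher logarithmic order. At arbitrary coupling, exact agreement is obtained with a history-dependent kernel. All events have unit weight. A recoil scheme extends these identities to the thrust, the BKS observables and the fractional energy correlations computed from four-momenta.
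\end{abstract}
\maketitle

\section{Introduction}
Predictions for hadronic final states at high-energy colliders rest on two all-order descriptions of QCD radiation. Analytic resummation of $e^+e^-$ event shapes was established at next-to-leading logarithmic (NLL) accuracy in~\cite{CTTW}, automated in the \textsc{Caesar} framework~\cite{Caesar}, and later carried to NNLL, N$^3$LL and N$^4$LL~\cite{ARES,BS,BNRT}. Parton showers~\cite{MW,Sj,CMW} instead generate complete events. Each method is used to test the other, so it matters which of their differences are unavoidable.

H\"oche, Reichelt and Siegert~\cite{HRS} constructed a Markovian algorithm that reproduces the pure NLL result for additive observables. It uses signed weights, conserves neither probability nor momentum, and must be rerun for every value of the observable. Turning it into a conventional shower changed the prediction by 20\% or more, which they traced to the two conservation laws. Showers have since reached NLL~\cite{PS1,FHP,NS,Alaric,Apollo} and NNLL~\cite{PS2,PS3} accuracy for wide classes of observables. Their agreement with resummation holds in the limit $\alpha_s\to0$, and subleading differences remain at any finite coupling. Related differences between resummation in direct and in Laplace space are sizable even at N$^4$LL, and the series connecting the two spaces are found to diverge~\cite{AFJ,BNRT}. Resummed information can also be imposed through event weights, either on the input to the shower~\cite{Geneva} or on moments of its output~\cite{AHLT,ALT}.

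In this paper we remove the difference altogether, within the setup of~\cite{HRS}. We prove that below a critical coupling a resummed spectrum of any logarithmic order is \emph{exactly} the spectrum of an ordinary unitary shower with a positive kernel. The only condition on the spectrum, apart from smoothness, is that its first-order expansion be a probability distribution. The required change of the kernel is an NNLL effect. A second, more elementary construction works at any coupling, including $\alpha_s=0.118$. We then restore momentum conservation without spoiling either identity. To our knowledge, exact agreement has not previously been established for a unitary, momentum conserving shower. In contrast to~\cite{PS2,PS3}, the statement concerns one chosen observable at a time, and gluons do not branch. The study is purely analytic.

Section~\ref{sec:formalism} defines the shower and the class of resummed predictions. The unitary algorithms are constructed in Sec.~\ref{sec:markov}, and Sec.~\ref{sec:momentum} adds momentum conservation. Section~\ref{sec:compare} bounds the deviations from a conventional shower. We conclude in Sec.~\ref{sec:conclusions}.

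\section{Resummation and parton showers for additive observables}
\label{sec:formalism}
\subsection{Setup and notation}
We consider gluon radiation off a $q\bar q$ pair and set $Q=1$ and $\alpha=\alpha_s(Q^2)$. An emission is specified by its leg, its azimuth $\phi$, the gluon momentum fraction $x=1-z$, and $\theta=e^{-\eta}<1$, where $\eta$ is the rapidity. Its transverse momentum is $k_T=x\theta$. In the soft approximation an additive observable equals
\begin{equation}
S=\sum_i u_i\;,\qquad u=k_T\,e^{-b\eta}=x\,\theta^{p}\;,\qquad p=1+b\;,\quad b\ge0\;.
\end{equation}
This is the case $a=1$ of~\cite{Caesar}. It covers the three examples of~\cite{HRS}, namely thrust ($b=1$), BKS$_{1/2}$ ($b=1/2$) and FC$_1$ ($b=0$). We use $u$ as the evolution variable. For functions of $u$, or of a value $v$ of the observable, we write $L=-\ln u$ or $L=-\ln v$, and $y=\alpha L$.

The two-loop coupling in the CMW scheme~\cite{CMW} is, with $\ell=-\ln k_T$,
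\begin{equation}
\alpha_{\rm eff}=\alpha\,a_0(\alpha\ell)+\alpha^2a_1(\alpha\ell)\;,\qquad
a_0(y)=\frac1{1-2\beta_0y}\;,\qquad
a_1=a_0^2\left[\frac K{2\pi}+\frac{\beta_1}{\beta_0}\ln a_0\right].
\end{equation}
Here $\beta_0=(11C_A-2n_f)/(12\pi)$, $\beta_1=(17C_A^2-5C_An_f-3C_Fn_f)/(24\pi^2)$ and $K=(67/18-\pi^2/6)C_A-5n_f/9$. We take $n_f=5$, so all three are positive.

The infrared region is regulated smoothly. Fix any $0<y_0<1/(2\beta_0)$. Beyond $y_0$ we continue $a_0$ and $a_1$ as smooth positive functions that are eventually constant. We also choose a smooth positive damping factor $\chi(y)$, equal to one for $y\le py_0$ and to $e^{-y}/y$ for large $y$. Both changes affect only emissions with $k_T<v_0=e^{-y_0/\alpha}$. Summed over legs and azimuths, the emission density of the conventional shower is
\begin{equation}\label{eq:mu}
d\mu_{\rm PS}=c\,\chi(y)\,\alpha_{\rm eff}(k_T)\left(1-x+\frac{x^2}2\right)\frac{du}u\,\frac{dx}x\;,
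\qquad u<x<1\;,\qquad c=\frac{4C_F}{\pi p}\;.
\end{equation}
Its integral over $x$ is written as $\kappa_{\rm PS}(u)\,du/u$.

A \emph{shower with kernel $\kappa\ge0$} generates decreasing values of $u$, starting at one, with no-emission probability $\exp(-\int\kappa\,du/u)$. For each emission it draws $x$, $\phi$ and the leg according to Eq.~\eqref{eq:mu}. This algorithm is unitary and has unit weights. Its emissions form a Poisson process $\Phi$ with density $d\mu=(\kappa/\kappa_{\rm PS})\,d\mu_{\rm PS}$, and the probability of $S\le v$ is
\begin{equation}\label{eq:Sigmak}
\Sigma_\kappa(v)=\exp\left\{-\int_0^1\frac{du}u\,\kappa(u)\right\}
\sum_{n=0}^\infty\frac1{n!}\left(\prod_{i=1}^n\int_0^1\frac{du_i}{u_i}\,\kappa(u_i)\right)
\Theta\Big(v-\sum_{j=1}^n u_j\Big)\;.
\end{equation}
We will use Mecke's formula~\cite{LP}, which states that for any $F\ge0$
\begin{equation}\label{eq:mecke}
\Big\langle\sum_{i\in\Phi}F(i,\Phi)\Big\rangle=\int d\mu(j)\,\av{F(j,\Phi\cup\{j\})}\;.
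\end{equation}
Constants denoted by $C$ or implied by $O(\cdot)$ never depend on $\alpha$, on $L$ or on the number of emissions. We abbreviate $m(L)=\min(1,e^{-\alpha L})$.

\subsection{The resummed predictions}
Define
\begin{equation}\label{eq:rho}
\rho_0(y)=c\,\chi\,y\int_0^1\!d\zeta\;a_0\Big(y\,\frac{1+b\zeta}p\Big)\;,\qquad
\rho_1(y)=c\,\chi\left[y\int_0^1\!d\zeta\;a_1\Big(y\,\frac{1+b\zeta}p\Big)-\frac34\,a_0\Big(\frac yp\Big)\right].
\end{equation}
The two integrals arise from the soft term of Eq.~\eqref{eq:mu} with $x=u^\zeta$. In the collinear term we have $\alpha_{\rm eff}=\alpha a_0(y/p)+O(\alpha^2(1+|\ln x|))$, and $\int_u^1dx\,(x/2-1)=-3/4+O(u)$. Hence
\begin{equation}\label{eq:kps}
\kappa_{\rm PS}=\rho_0+\alpha\rho_1+O(\alpha u+\alpha^2m)\;.
\end{equation}
For $v\ge v_0$ the pure NLL result $e^{-R}\mathcal F$ of~\cite{Caesar,HRS} reads
\begin{equation}\label{eq:nll}
\Sigma_{\rm NLL}(v)=\exp\left\{-\int_0^LdL'\,\big[\rho_0(\alpha L')+\alpha\rho_1(\alpha L')\big]\right\}
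\frac{e^{-\gamma_E\rho_0(y)}}{\Gamma(1+\rho_0(y))}\;.
\end{equation}
More generally, we fix $v_1=e^{-L_1}<1$ and admit on the interval $v_0\le v\le v_1$ any prediction of the form
\begin{equation}\label{eq:target}
\ln\Sigma(v)=\ln\Sigma_{\rm NLL}(v)+\alpha\,g(y,\alpha)+\alpha\,q(L,\alpha)\;.
\end{equation}
The functions $g$ and $q$ are smooth for $0\le y\le y_0$, $L\ge L_1$ and small $\alpha\ge0$, and $q$ and all its derivatives are $O(e^{-L/8})$. The function $g$ contains any finite number of higher logarithmic towers and the constant terms. The function $q$ contains the power-suppressed terms from matching to fixed order. Its smoothness is an assumption on the fixed-order input, and is not needed for unmatched predictions. At fixed $L$,
\begin{equation}\label{eq:A}
\Sigma=1-\alpha A(L)+O(\alpha^2)\;,\qquad A(L)=\frac c4\,L\,(2L-3)-g(0,0)-q(L,0)\;.
\end{equation}

\section{Unitary Markov-Chain algorithms}
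\label{sec:markov}
\subsection{A positive, history-independent kernel}
We regard Eq.~\eqref{eq:Sigmak} as an equation for $\kappa$. The difficulty is to find a solution that is positive.

\result{1}{Suppose that $A(L_1)>0$, and that $A'(L)>0$ for all $L\ge L_1$. Then there is an $\alpha_0>0$ such that for every $\alpha<\alpha_0$ a bounded positive kernel with finite $\int\kappa\,du/u$ satisfies $\Sigma_\kappa(v)=\Sigma(v)$ for all $v_0\le v\le v_1$.}

Apart from borderline cases the hypotheses are necessary. If $A(L_1)<0$, then $\Sigma(v_1)>1$ at small coupling, and if $A'<0$ somewhere, then $\Sigma$ is not monotonic. For the pure NLL result they reduce to $v_1<e^{-3/2}$, while $y_0$ may be chosen arbitrarily close to the Landau pole.

To prove the result we first extend Eq.~\eqref{eq:target} to all $v>0$. We continue $g$ smoothly with compact support in $y$, and $q$ such that it vanishes for $L\le0$. We continue $\rho_0$ and $\rho_1$ smoothly to $y<0$, such that they vanish for $y<-1$ and $\rho_0\ge-1/8$. The slope $h=-d\ln\Sigma/dL$ is then the sum of a slowly and a rapidly varying part,
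\begin{equation}\label{eq:h}
h_s=\rho_0+\alpha\big[\rho_1+\rho_0'\,H(\rho_0)\big]-\alpha^2\partial_yg\;,\qquad
h_f=-\alpha\,\partial_Lq\;,\qquad H(\rho)=\gamma_E+\psi(1+\rho)\;.
\end{equation}
For small $\alpha$, all real $L$ and all $n\ge0$, they obey
\begin{equation}\label{eq:hyp}
|\partial_L^nh_s|\le C_n\alpha^nm(L)\;,\qquad|h_s|\le C\alpha(1+|L|)\;,\qquad h_s\ge-\frac14\;,\qquad
|\partial_L^nh_f|\le C_n\alpha\,e^{-|L|/8}\;.
\end{equation}
In particular $h$ is integrable at $L\to\infty$, so the no-emission probability $\Sigma(0)=\lim_{v\to0}\Sigma(v)$ is positive. Now set
\begin{equation}\label{eq:kernel}
\varphi(\nu)=\nu\int_0^\infty\! dv\,e^{-\nu v}\,\Sigma(v)\;,\qquad
E=-\frac{\nu\varphi'}{\varphi}\;,\qquad
\tilde\kappa(u)=\frac1{2\pi i\,u}\int_{{\rm Re}\,\nu=1/u}\!d\nu\;e^{\nu u}\,\frac{E-\nu E'}{\nu^2}\;.
\end{equation}
Appendix~\ref{app:inversion} derives three facts from Eq.~\eqref{eq:hyp} for small $\alpha$. First, $\varphi$ has no zeros in the right half plane, so that $\tilde\kappa$ is well defined. Second,
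\begin{equation}\label{eq:exact}
\varphi(\nu)=\Sigma(0)\exp\left\{\int_0^\infty\frac{du}u\,\tilde\kappa(u)\,e^{-\nu u}\right\}\qquad(\nu>0)\;.
\end{equation}
Third, uniformly in $L$,
\begin{equation}\label{eq:local}
\tilde\kappa=h_s-H(h_s)\,\partial_Lh_s+h_f+O(\alpha^2m)\;.
\end{equation}
The kernel is defined by the convergent integral in Eq.~\eqref{eq:kernel}, and Eq.~\eqref{eq:local} serves only to control its sign and size. The divergence of the full logarithmic expansion~\cite{BNRT} is therefore no obstacle.

We choose $\kappa=\tilde\kappa$ for $u\le v_1$. On inserting Eq.~\eqref{eq:h} into Eq.~\eqref{eq:local}, the term generated by $\mathcal F$ cancels:
\begin{equation}\label{eq:kexp}
\kappa=\rho_0+\alpha\rho_1-\alpha\,\partial_Lq+O(\alpha^2m)\qquad(u\le v_1)\;.
\end{equation}
For $y\le y_0$ we have $\rho_0\ge cy$ and $\rho_1\ge-3c/4-Cy$, which gives
\begin{equation}
\kappa\ge\alpha A'(L)-C\alpha^2(1+L)\;.
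\end{equation}
The ratio $A'(L)/(1+L)$ is continuous and positive on $[L_1,\infty)$ and tends to $c$. It is thus bounded away from zero, and $\kappa>0$ for small $\alpha$. For $y\ge y_0$ the ratio $\rho_0/m$ is bounded away from zero, while all other terms in Eq.~\eqref{eq:kexp} are $O(\alpha m)$. So $\kappa$ is positive there too. Equation~\eqref{eq:kexp} also shows that $\kappa\le Cm$ and $\kappa\le C\alpha(1+L)$. The total rate is therefore finite, and the shower terminates.

It remains to fix the normalization. Let $S_<$ be the sum of all $u_i\le v_1$, and let $F_1=P(S_<\le v_1)$. Expanding the exponential in Eq.~\eqref{eq:exact} and inverting the Laplace transform shows that, for $v\le v_1$, the series in Eq.~\eqref{eq:Sigmak} equals $\Sigma(v)/\Sigma(0)$. Consequently
\begin{equation}
\Sigma_\kappa(v)=e^{-R_>}\,\frac{F_1}{\Sigma(v_1)}\,\Sigma(v)\quad(v\le v_1)\;,\qquad R_>=\int_{v_1}^1\frac{du}u\,\kappa(u)\;.
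\end{equation}
We need $R_>=\ln F_1-\ln\Sigma(v_1)$, and this must be positive. Equation~\eqref{eq:mecke} and the Cauchy--Schwarz inequality give
\begin{equation}
v_1(1-F_1)\le\av{S_<\,\Theta(S_<-v_1)}=\int_0^{v_1}\!du\,\kappa(u)\,P(S_<>v_1-u)
\le\left(\int_0^{v_1}\!du\,\kappa^2\right)^{1/2}\av{S_<}^{1/2}\;.
\end{equation}
Since $\av{S_<}=\int_0^{v_1}du\,\kappa$ and $\kappa\le C\alpha(1+L)$, the right-hand side is $O(\alpha^{3/2})$. The required value is thus $R_>=\alpha A(L_1)+O(\alpha^{3/2})$, which is positive for small $\alpha$. We attain it by taking $\kappa$ to be a constant multiple of $\kappa_{\rm PS}$ for $u>v_1$. This completes the proof.

\subsection{Arbitrary values of the coupling}
We have not evaluated $\alpha_0$. No restriction on the coupling is needed if the kernel may depend on earlier emissions. Let $\Sigma$ be any cumulative distribution on $[0,1]$ that has a density apart from an atom at zero, and let $\kappa_{\max}$ be an upper bound on $\kappa_{\rm PS}$. An event is generated as follows:
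\begin{itemize}
\item Draw $v$ from $\Sigma$. If $v=0$, return the Born event.
\item Run the conventional shower from the scale $u=v$, and call the sum of its emissions $S'$.
\item If $S'<v$, accept with probability $\kappa_{\rm PS}(v-S')/\kappa_{\max}$ and add one emission with $u=v-S'$. If the trial is not accepted, repeat the second step with the same $v$.
\end{itemize}
This applies known ideas from probability theory, namely size biasing~\cite{AG} and rejection sampling with the last component fixed by the constraint~\cite{DeSalvo}.

\result{2}{At any coupling these unit-weight events have the spectrum $\Sigma$. At fixed $S$ they are distributed exactly as in the conventional shower. Ordered in $u$, they form a unitary Markov chain with a non-negative kernel. The pure NLL result can be reproduced in this way for all $v_0\le v\le e^{-3/2}$.}

The first claim holds by construction, since each trial succeeds with positive probability. For the second, let $F\ge0$ be a function of the event and insert $1=\sum_iu_i/S$. Equation~\eqref{eq:mecke} gives
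\begin{equation}
\av{F(\Phi)\,\Theta(0<S<1)}_{\rm PS}=\int_0^1\frac{dv}v\,
\av{\kappa_{\rm PS}(v-S')\,\Theta(v-S')\,F(\Phi'\cup\{v-S'\})}_{\rm PS}\;,
\end{equation}
where the average includes $x$, $\phi$ and the leg of the added emission. At fixed $v$ the integrand is proportional to the distribution of accepted trials. Starting at $u=v$ merely omits trials that would be rejected.

The new ensemble therefore has a density $r(S)=d\Sigma/d\Sigma_{\rm PS}$ with respect to the conventional one. Let $\mathcal W(S,u)$ be the average of $r(S+S')$ over a conventional shower started at $u$. If the emissions above $u$ sum to $S$, then by Bayes' rule the next one is produced with the kernel $\kappa_{\rm PS}(u)\,\mathcal W(S+u,u)/\mathcal W(S,u)\ge0$. This is a Doob transform, and the algorithm never has to compute it.

Finally, for $y\le y_0$ the functions $a_0$ and $\rho_0$ increase and $a_1>0$. Hence $\rho_0+\alpha\rho_1\ge c\,\alpha\,a_0(y/p)\,(L-3/4)$, and $\mathcal F\le1$ decreases with $L$. It follows that $\Sigma_{\rm NLL}$ is monotonic for $L\ge3/4$. The integral in Eq.~\eqref{eq:nll} is at least $c\,\alpha\,a_0(3\alpha/(4p))\,L(2L-3)/4$, so $\Sigma_{\rm NLL}\le1$ for $L\ge3/2$. On the stated interval it is therefore part of a cumulative distribution of the required type.

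\section{Momentum conservation}
\label{sec:momentum}
We now assign four-momenta such that the exact observable $V$ equals $S$. We treat BKS$_{1-b}$ for $0<b\le1$, which includes the thrust, and FC$_{1-b}$ for $0\le b\le1$. The definitions are given in App.~\ref{app:obs}. The prescription depends neither on the spectrum $\Sigma$ nor on $\kappa$. It uses the light-cone kinematics of angular-ordered showers~\cite{Bewick}. The idea of conserving momentum while retaining analytic control of the shower probabilities appears in~\cite{BT}.

Let $k^\pm=E\pm k_z$. A parton in the right-moving jet is described by its fraction $Z$ of the jet's plus momentum and by the complex number $w=(k_x+ik_y)/k^+$. It is massless if $k^-=k^+|w|^2$. The left-moving jet is described in the same way with $k^+\leftrightarrow k^-$. Each jet starts as a quark with $(Z,w)=(1,0)$. Its emissions are inserted in order of decreasing $\theta_i$ through
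\begin{equation}\label{eq:map}
(Z,w)_q\to\big(x_iZ,\;w+(1-x_i)\Delta_i\big)_g+\big((1-x_i)Z,\;w-x_i\Delta_i\big)_q\;,\qquad
\Delta_i=s\,e^{i\phi_i}\left[\frac{u_i}{Z\,f(x_i)}\right]^{1/p}.
\end{equation}
Here $f=x(1-x)[x^b+(1-x)^b]$ for BKS and $f=x(1-x)$ for FC, and $s$ is a parameter common to all emissions. Each step preserves $\sum Z=1$ and $\sum Zw=0$, and increases $t=\sum Z|w|^2$ by $Zx_i(1-x_i)|\Delta_i|^2$. The large momentum components of the two jets are set to
\begin{equation}
W_R=\frac{1-t_L}{1-t_Lt_R}\;,\qquad W_L=\frac{1-t_R}{1-t_Lt_R}\;.
\end{equation}
The total plus momentum is then $W_R+W_Lt_L=1$, the total minus momentum is $W_L+W_Rt_R=1$, and the transverse momentum vanishes. Four-momentum is conserved for every $s$ with $t_{L,R}<1$.

Let $V_z(s)$ be the observable computed with the $z$ axis as the thrust axis and the two jets as the hemispheres. It is continuous in $s$. The event is completed as follows:
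\begin{itemize}
\item Among all $s\in[1/2,2]$ with $t_{L,R}\le1/2$, find the solution of $V_z(s)=S$ closest to one. Accept the event if a solution exists and the two jets are the true thrust hemispheres.
\item Otherwise draw new values of $x_i$, $\phi_i$ and the legs, keeping all $u_i$.
\item After a fixed number of failures, replace the two smallest $u_i$ by their sum, if at least two remain, and start again.
\end{itemize}
None of these steps changes $S$. The last one only guarantees termination. For the thrust one has $t_{L,R}=s^2\sum_{i\in L,R}u_i$ and $1-T=(t_L+t_R-2t_Lt_R)/(1-t_Lt_R)$, so $s^2$ solves a quadratic equation and $s=1+O(S)$.

\result{3}{Let $v_*=1/3$ for the thrust and BKS, and $v_*=1/6$ for FC. If $S<v_*$, the procedure terminates with probability one. It yields massless partons with total momentum $(1,\vec0\,)$ and $V=S$.}

Only termination remains to be shown, and it suffices that a single emission with $u<v_*$ be accepted with positive probability. Consider $x=1/2$. The daughters have $w=\pm\Delta/2$ and energies $(1+|w|^2)/4$. The opposite quark has energy $(1-|w|^2)/2$, so it is the hardest parton and defines the thrust axis if $|w|^2<1/3$. For BKS we find $V_z=|w|^p=s^pu$. Thus $s=1$ and $|w|^2=u^{2/p}<1/3$. For FC and $|w|\le\sqrt2-1$, Eq.~\eqref{eq:lc} gives
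\begin{equation}
V_z=\tfrac14\,(2|w|)^p\,(1-|w|^2)^{1-b}=s^pu\,(1-|w|^2)^{1-b}\;.
\end{equation}
This increases strictly with $|w|$, from zero to $(\sqrt2-1)^2>1/6$. The closest root therefore has $1\le s<5/4$ and $|w|^2<1/3$. In both cases $V_z-u$ changes sign at the root and all constraints hold strictly. Acceptance thus persists for $x$ in a neighborhood of $1/2$, which has positive probability.

For $v_1<v_*$, events with $S\ge v_*$ may be treated in any way that leaves $V>v_1$. One can, for example, rescale their $u_i$ to a sum between $v_1$ and $v_*$. Combining Result~3 with Result~1 or~2 then gives our main conclusion. A single sample of unit-weight, momentum conserving events satisfies
\begin{equation}\label{eq:main}
P\big(V(\{k\})\le v\big)=\Sigma(v)\qquad\text{for all}\quad v_0\le v\le v_1\;,
\end{equation}
with no subleading logarithmic terms and no power corrections left over.

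\section{Comparison with the conventional parton shower}
\label{sec:compare}
Equation~\eqref{eq:main} would be of little use if it required a distorted radiation pattern. This section bounds the effects of the new kernel and of the recoil for the shower of Result~1.

Equations~\eqref{eq:kps} and~\eqref{eq:kexp} show that $\kappa/\kappa_{\rm PS}=1+O(\alpha^2)$ at fixed $y>0$. Since $\int_0^\infty dL\,m=1/\alpha$, and both kernels are $O(\alpha)$ for $u>v_1$, they also give
\begin{equation}
\delta=\int_0^1\frac{du}u\,|\kappa-\kappa_{\rm PS}|=O(\alpha)\;.
\end{equation}

\result{4}{The two showers can be coupled such that they produce identical lists of emissions with probability $e^{-\delta}$. For any cut that remains satisfied when emissions are removed from the list, the probabilities $P$ and $P_{\rm PS}$ of passing it obey $|\ln(P/P_{\rm PS})|\le\delta$.}

To see this, split each shower into a common Poisson process with kernel $\min(\kappa,\kappa_{\rm PS})$ and an independent remainder. The two remainders have a combined mean multiplicity $\delta$, which proves the first claim. If the common part passes the cut with probability $P_0$, then $P$ and $P_{\rm PS}$ both lie between $e^{-\delta}P_0$ and $P_0$.

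The bound is uniform in the cut. It applies to simultaneous upper limits on any number of additive or maximum-type observables in the soft approximation, however strong the Sudakov suppression. For all of them the new kernel is an NNLL effect, and the NLL accuracy of the conventional shower is retained.

We turn to the recoil. Its effect on earlier emissions is known to be critical for NLL accuracy~\cite{PS0}. Fix $0<y<y_0$ and $v=e^{-y/\alpha}$. Call an emission \emph{outer} if $\theta^p>\alpha v$, and \emph{inner} otherwise.

\result{5}{Among events with $S\le v$, the following holds with probability tending to one as $\alpha\to0$. The first reconstruction is accepted, with $s=1+o(1)$. The inner emissions contribute $o(S)$ to $S$. Each outer gluon has momentum fraction $x_i(1+o(1))$ and $|w_i-w_q|=\theta_i(1+o(1))$, uniformly in $i$, where $w_q$ refers to the quark after all outer emissions.}

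The bounds on $\kappa$ below Eq.~\eqref{eq:kexp} imply $d\mu\le C\alpha\,m\,(du/u)(dx/x)$. By Eq.~\eqref{eq:mecke}, the conditional mean of a sum of non-negative single-emission terms is at most its integral over $d\mu$ with $u<v$. Writing $X=\sum_{\rm out}x_i$, we obtain
\begin{equation}
\av X\le C\alpha\ln\frac e\alpha\;,\qquad
\Big\langle\sum_{\rm in}\theta_i\Big\rangle\le C(\alpha v)^{1/p}\;,\qquad
\Big\langle\sum_{\rm in}u_i\Big\rangle\le C\alpha v\;,\qquad
\Big\langle\sum_i\ln\frac1{1-x_i}\Big\rangle\le C\;.
\end{equation}
For small fixed $\epsilon$, the same argument bounds the probability of an emission with $\theta>1-3\epsilon$ by $C\epsilon$. The conditional probability of $S\le\sqrt\alpha\,v$ is $\Sigma(\sqrt\alpha\,v)/\Sigma(v)$, which tends to zero because $h\to\rho_0(y)>0$ in this range.

Since $f\ge x(1-x)$, we have $|\Delta_i|\le2\theta_i\prod_j(1-x_j)^{-1/p}$. Markov's inequality then shows that, outside a set of probability $C\epsilon+o(1)$,
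\begin{equation}
X=o(1)\;,\qquad\sum_{\rm in}u_i=o(S)\;,\qquad D=\sum_{\rm in}|\Delta_i|=o(S^{1/p})\;,\qquad\max_i\theta_i\le1-3\epsilon\;.
\end{equation}
Consider such an event and let $|s-1|\le\epsilon$. The outer emissions are inserted first, so they see $Z=1-O(X)$ and have $|\Delta_i|=s\theta_i(1+o(1))$. Angular ordering and H\"older's inequality give
\begin{equation}
w_i-w_q=\Delta_i+\sum_{j>i}x_j\Delta_j=\Delta_i\,\big(1+O(X)\big)\;,\qquad
|w_q|\le\sum_jx_j|\Delta_j|\le C\,X^{b/p}S^{1/p}\;,
\end{equation}
where the sums run over the outer emissions of the same jet. All remaining partons of the jet, which we call its core, lie within a distance $D$ of $w_q$. Hence $t_{L,R}=o(1)$, $W_{L,R}=1+o(1)$, and all $|w|\le1-\epsilon$. By Eq.~\eqref{eq:axis} the two jets are the thrust hemispheres.

For BKS we have $b>0$, so both $w_q$ and $D$ are $o(S^{1/p})$. Minkowski's inequality applied to Eq.~\eqref{eq:lc} gives $V_z=s^pS(1+o(1))$. For FC, pairs of outer gluons contribute $O(XS)$ and pairs within a core contribute $O(D^p)$. A pair of an outer gluon $i$ and a core parton $j$ has $w_i-w_j=\Delta_i(1+O(X))+O(D)$ and $|1+w_i\bar w_j|=1+o(1)$. Minkowski's inequality again yields $V_z=s^pS(1+o(1))$. In both cases continuity provides a root $s=1+o(1)$. As $\epsilon$ was arbitrary, Result~5 follows.

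\section{Conclusions}
\label{sec:conclusions}
We have shown that neither unitarity nor momentum conservation forces a parton shower to deviate from analytic resummation. Below a critical coupling, one positive kernel reproduces the spectrum of an additive observable exactly, at NLL or at any higher order. At larger coupling a history-dependent kernel does so. A recoil scheme carries both identities over to the observables of~\cite{HRS} computed from four-momenta. Signed weights, separate runs for each value of the observable, and the extrapolation in a cutoff are all unnecessary. The differences found in~\cite{HRS} remain a meaningful estimate of missing higher orders, but they reflect a choice of subleading terms in the shower.

Several questions are left open. We do not know whether the history-independent kernel is positive at $\alpha_s=0.118$, where only Result~2 is guaranteed to apply. For observables other than the chosen one, we have proved that NLL accuracy is retained in the soft approximation only. An extension to showers with gluon branching would be needed to combine exact agreement for one observable with NNLL accuracy for the others.

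\appendix
\section{Inversion of the multiple-emission formula}
\label{app:inversion}
This appendix derives Eqs.~\eqref{eq:exact} and~\eqref{eq:local} from Eq.~\eqref{eq:hyp}. That the kernel of a compound Poisson distribution is the inverse transform of $-\varphi'/\varphi$ is classical~\cite{SvH}. What is needed here is a uniform estimate of that transform. We take $\alpha\le1/16$ and let $M\ge0$ be an upper bound on $h_s$.

For ${\rm Re}\,\nu>0$ write $\nu=\omega e^\Lambda$ with $|\omega|=1$. Set $h_0=h_s(\Lambda)$, $h_1=h_s'(\Lambda)$, $v=te^{-\Lambda}$ and $\sigma=\ln t$. Then $\Sigma(v)/\Sigma(e^{-\Lambda})=Ge^{D_f}$, where
\begin{equation}
G=t^{h_0}e^{D_s}\;,\qquad
D_s=\int_0^\sigma d\sigma'\,[h_s(\Lambda-\sigma')-h_0]\;,\qquad
D_f=\int_0^\sigma d\sigma'\,h_f(\Lambda-\sigma')\;.
\end{equation}
We decompose $Ge^{D_f}=t^{h_0}(1-h_1\sigma^2/2)+D_f+\mathcal R(t)$, with
\begin{equation}
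\mathcal R=t^{h_0}\Big(D_s+\frac{h_1\sigma^2}2\Big)+t^{h_0}\big(e^{D_s}-1-D_s\big)+(G-1)D_f+G\big(e^{D_f}-1-D_f\big)\;.
\end{equation}
Both $t^{h_0}$ and $G$ are at most $N(t)=\max(t^{-1/4},t^M)$, and $m(\Lambda-\sigma)\le m(\Lambda)e^{\alpha|\sigma|}$. Up to polynomials in $|\sigma|$, Eq.~\eqref{eq:hyp} and Taylor's theorem give the following bounds, which also hold for all $\sigma$-derivatives:
\begin{itemize}
\item $D_s+h_1\sigma^2/2=O(\alpha^2m(\Lambda)e^{\alpha|\sigma|})$.
\item $D_s$ is both $O(\alpha)$ and $O(\alpha\,m(\Lambda)e^{\alpha|\sigma|})$.
\item $D_f$ is both $O(\alpha)$ and $O(\alpha\,e^{(|\sigma|-|\Lambda|)/8})$.
\item $G-1=O(\alpha(1+|\Lambda|)N(t))$.
\end{itemize}
We use $|e^z-1|\le|z|\max(1,e^z)$ and $|e^z-1-z|\le z^2\max(1,e^z)$ for real $z$, together with $(1+|\Lambda|)e^{-|\Lambda|/8}\le Cm(\Lambda)$. This yields
\begin{equation}\label{eq:rem}
|(t\partial_t)^n\mathcal R|\le C_n\,\alpha^2m(\Lambda)\,\max(t^{-1/2},t^{M+1})\qquad(n\ge0)\;.
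\end{equation}
It follows that $\omega\int_0^\infty dt\,e^{-\omega t}(t\partial_t)^j\mathcal R=O(\alpha^2m(\Lambda))$ for $j=0,1,2$. On $(0,1)$ the integral is bounded directly. On $(1,\infty)$ we integrate by parts more than $M+2$ times, after which the integrand is absolutely integrable without the exponential. Each step costs only a factor $1/\omega$ of modulus one and a boundary term at $t=1$. The estimate is therefore uniform up to the imaginary axis.

Let $\varphi_j=(-\nu\partial_\nu)^j\varphi=\nu\int dv\,e^{-\nu v}(v\partial_v)^j\Sigma$. We have found
\begin{equation}
\frac{\varphi_j}{\Sigma(e^{-\Lambda})}=B_j+d_j+O(\alpha^2m(\Lambda))\;,\qquad
B_j=\Big(1-\frac{h_1}2\frac{\partial^2}{\partial h_0^2}\Big)\Big[h_0^j\,\Gamma(1+h_0)\,\omega^{-h_0}\Big]\;,
\end{equation}
where $d_j=\omega\int dt\,e^{-\omega t}\partial_\sigma^jD_f=O(\alpha e^{-|\Lambda|/8})$ by the same argument. As $\Gamma(1+h_0)>0.88$ and $|\omega^{-h_0}|=1$, the ratio for $j=0$ is bounded away from zero for small $\alpha$. Thus $\varphi$ has no zeros, and $E=\varphi_1/\varphi_0$ is analytic and bounded for ${\rm Re}\,\nu>0$.

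The quantities $B_0-1$, $B_1$ and $B_2$ are $O(\alpha(1+|\Lambda|))$. Their products with any $d_j$ are therefore $O(\alpha^2m)$, as are products of two $d_j$. With $\xi=\psi(1+h_0)-\ln\omega$, one finds $B_1/B_0=h_0-h_1\xi$ and $B_2/B_0=h_0^2-h_1(2h_0\xi+1)$ up to $O(h_1^2)$. Since $\nu E'=E^2-\varphi_2/\varphi_0$,
\begin{equation}\label{eq:E}
E=h_0+h_1\big[\ln\omega-\psi(1+h_0)\big]+d_1+O(\alpha^2m(\Lambda))\;,\qquad
\nu E'=h_1-d_2+O(\alpha^2m(\Lambda))\;.
\end{equation}
Note that $d_1/\nu$ is the Laplace transform of $h_f(-\ln u)$, and that $d_2=-\nu d_1'$.

The function $E/\nu$ is analytic and uniformly square integrable on vertical lines in each half plane ${\rm Re}\,\nu\ge\nu_0>0$. By the Paley--Wiener theorem it is the Laplace transform of a function $\tilde\kappa$ on $u>0$. Then $(E-\nu E')/\nu^2$ is the transform of $u\tilde\kappa$. It is absolutely integrable on vertical lines, which gives the inversion formula in Eq.~\eqref{eq:kernel}.

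Now fix $u=e^{-L}$ and compare $E$ with
\begin{equation}
E_L(\nu)=h_s(L)+h_s'(L)\big[\ln(\nu u)-\psi(1+h_s(L))\big]+d_1(\nu)\;.
\end{equation}
The inverse transform of $\ln(\nu u)/\nu$ at the point $u$ is $-\gamma_E$. Inserting $E_L$ into the inversion formula therefore gives exactly $h_s-h_s'H(h_s)+h_f$. On the contour we have $\Lambda\ge L$, so $m\le m(L)$ between $L$ and $\Lambda$. Expanding Eq.~\eqref{eq:E} around $\Lambda=L$ shows that $E-E_L$ and $\nu(E-E_L)'$ are both $O\big(\alpha^2m(L)(1+\ln^2|\nu u|)\big)$. With $\nu u=1+i\lambda$, their contribution to $\tilde\kappa(u)$ is at most
\begin{equation}
C\alpha^2m(L)\int_{-\infty}^\infty d\lambda\;\frac{1+\ln^2(1+\lambda^2)}{1+\lambda^2}=O(\alpha^2m(L))\;.
\end{equation}
This proves Eq.~\eqref{eq:local}, and in particular $|\tilde\kappa|\le C\min(1,u^\alpha)$. We may hence integrate $-\varphi'/\varphi=\int du\,e^{-\nu u}\tilde\kappa$ along the real axis from $\nu$ to infinity and exchange the integrals. Using $\varphi(\infty)=\Sigma(0)$, we arrive at Eq.~\eqref{eq:exact}.

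\section{Observables in light-cone variables}
\label{app:obs}
For massless partons with unit total energy, the observables are~\cite{BKS,Caesar}
\begin{equation}
{\rm BKS}_{1-b}=\sum_iE_i\,|\sin\vartheta_i|^{1-b}(1-|\cos\vartheta_i|)^b\;,\qquad
{\rm FC}_{1-b}={\sum_{i\ne j}}'E_iE_j\,|\sin\vartheta_{ij}|^{1-b}(1-|\cos\vartheta_{ij}|)^b\;.
\end{equation}
The angle $\vartheta_i$ is measured from the thrust axis, the primed sum runs over pairs in the same hemisphere, and ${\rm BKS}_0=1-T$. For right-moving partons, $2E_iE_j(1-\cos\vartheta_{ij})=k_i^+k_j^+|w_i-w_j|^2$ and $2E_iE_j(1+\cos\vartheta_{ij})=k_i^+k_j^+|1+w_i\bar w_j|^2$. A parton with $|w_i|<1$ and an unordered pair with $\vartheta_{ij}\le\pi/2$ thus contribute
\begin{equation}\label{eq:lc}
k_i^+|w_i|^p\quad\text{to BKS}\;,\qquad
k_i^+k_j^+\,|w_i-w_j|^p\,|1+w_i\bar w_j|^{1-b}\quad\text{to FC}\;.
\end{equation}
For $\vartheta_{ij}>\pi/2$ the second expression is an upper bound.

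Finally, let $\tau_z=\sum_i(E_i-|k_{z,i}|)$ and $w_{\max}=\max_i|w_i|$. The two jets of Sec.~\ref{sec:momentum} are the thrust hemispheres if
\begin{equation}\label{eq:axis}
1-w_{\max}^2>\frac{4\tau_z}{1-\tau_z}\;.
\end{equation}
Indeed, $T/2$ is the largest three-momentum of any subset of partons, and each jet has momentum $P=(1-\tau_z)/2$. Any other partition arises by moving a non-empty set of partons to the opposite side. Let $Y$ be the sum of their $|k_z|$. Passing to the complement if necessary, we have $0<Y\le P$. The new subset has longitudinal momentum $P-Y$. By the Cauchy--Schwarz inequality, its squared transverse momentum is at most $\sum(E+|k_z|)\sum(E-|k_z|)\le2Y\tau_z/(1-w_{\max}^2)$, with sums over the moved partons. By Eq.~\eqref{eq:axis} this is less than $PY\le P^2-(P-Y)^2$, so the subset has momentum below $P$.

\end{document}
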